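\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\AM}{\mathrm{AM}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Reg}{\mathsf{reg}}
\newcommand{\Sw}{\mathsf{sw}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Rep}{\mathrm{REPEAT}}
\newcommand{\coRep}{\overline{\mathrm{REPEAT}}}
\newcommand{\Nats}{\mathbb{N}}

\begin{document}
\title{Public-Coin Proofs in Sublogarithmic Space\\ Are Not Closed under Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider public-coin (Arthur--Merlin) interactive proofs in which the verifier has two-way access to its input, little memory and unlimited time.
With logarithmic space such verifiers characterize $\mathrm{P}$, so their class of languages is closed under complement.
The constant-space case is the class $\AM(\mathrm{2pfa})$ of Dwork and Stockmeyer.
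We prove that $\AM(\mathrm{2pfa})$ is not closed under complement, and that closure fails for every space bound $o(\log n)$.
A finite-state verifier can be convinced that the first entry of a list of unary numbers occurs again, but no verifier with space $o(\log n)$ can be convinced that it does not.
The proof rests on the robustness of structurally equivalent Markov chains.
We use it to show that Markov decision processes which differ in few states have near-optimal strategies that agree, in one of many given regions, at every state that matters.
Finally, if space is charged only for the interaction with the honest prover, we show that our complement language needs exactly $\Theta(\log\log\log n)$ space.
\end{abstract}

\section{Introduction}

In a public-coin interactive proof, a probabilistic \emph{verifier} reads an input word and takes advice from a \emph{prover}, who sees every coin tossed so far and wants the word to be accepted.
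A language is verified if some prover makes each member accepted with probability at least $2/3$, and no prover makes a non-member accepted with probability above $1/3$.
On a fixed input, a space-bounded verifier is a finite Markov decision process (MDP) controlled by the prover.
Condon~\cite{Con89} showed that logarithmic-space verifiers characterize $\mathrm{P}$.
Dwork and Stockmeyer~\cite{DS92} introduced finite-state verifiers and their class $\AM(\mathrm{2pfa})$.
These verifiers are the two-way finite automata with both nondeterministic and probabilistic states~\cite{CHPW98}.

Closure under complement is one of the basic questions about a space-bounded class.
Deterministic space~\cite{Sip80} and alternating space~\cite{Gef17} are closed under complement even below $\log n$.
From $\log n$ upwards, so is nondeterministic space~\cite{Imm88,Sze88}.
For finite automata, closure holds with nondeterminism alone, since the languages are regular.
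It also holds with randomness alone, although nonregular languages such as $\{a^nb^n\}$ can then be recognized~\cite{Fre81}.
When both resources are present, less is known.
The palindromes are not in $\AM(\mathrm{2pfa})$~\cite{DS92}.
The closest earlier result is due to Condon, Hellerstein, Pottle and Wigderson~\cite{CHPW98}: if a language and its complement both have finite-state verifiers with \emph{polynomial expected time}, then the language is regular.

These results leave undecided whether $\AM(\mathrm{2pfa})$ itself is closed under complement.
To our knowledge this has been open since the class was introduced, as has the same question for every sublogarithmic space bound.
The lower bounds of~\cite{DS92,CHPW98} limit the information that passes one cut of the input.
With unlimited time they allow $O(\log n)$ bits to pass, so they cannot exclude a language that is decidable in one pass and logarithmic space.
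Our witness is such a language.

\smallskip\noindent{\em Our contributions.}
Let $\Rep$ be the set of words $a^{n_0}b\,a^{n_1}b\cdots a^{n_r}b$ with $n_i=n_0$ for some $i\geq1$.
\begin{enumerate}
\item \emph{Non-closure.}
The language $\Rep$ is in $\AM(\mathrm{2pfa})$, and its complement has no public-coin verifier with space bound $o(\log n)$ (Theorem~\ref{thm:main}).
So no sublogarithmic public-coin space class is closed under complement.
By Condon's theorem, $o(\log n)$ cannot be replaced by $O(\log n)$.
It also follows that universal states strictly increase the power of automata with nondeterministic and probabilistic states.

\item \emph{A lower bound method.}
For every finite-state verifier, the words of length at most $\ell$ fall into polynomially many classes with the following property.
In an input $xy^N$ with $N$ large, some copy of $y$ can be replaced by any word of its class, with almost no loss for the prover (Theorem~\ref{thm:subst}).
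This is false for $N=1$.

\item \emph{A tight bound for weak space.}
If the space bound applies only on members of the language and with the honest prover, then the complement of $\Rep$ has space complexity $\Theta(\log\log\log n)$ (Theorem~\ref{thm:weak} and Example~\ref{ex:weak}).
\end{enumerate}

Our starting point is the robustness argument of Chatterjee~\cite{Cha12} for structurally equivalent games, which extends work of Solan~\cite{Sol03}.
The discounted time that a Markov chain spends in a state is an exit probability of a larger chain.
By a formula of Freidlin and Wentzell~\cite{FW84}, it is therefore a ratio of polynomials with non-negative coefficients.
Hence it is stable under relative changes of the transition probabilities, whatever the discount factor.
For acceptance probabilities, such stability and the rounding of probabilities on a logarithmic scale are established tools in automata theory~\cite{GW86,DS90,DS92,CHPW98}.
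We need the stability of the \emph{visit counts}.
Changing the prefix $x$ of an input $xy^N$ changes all visit counts by a factor independent of $N$.
So a strategy chosen for one prefix has bounded total regret with respect to every other prefix, and in most copies of $y$ its important actions are almost optimal for all prefixes at once.
The new step, Theorem~\ref{thm:common}, turns this into a copy on which the prover can ignore the prefix.
For a finite-state verifier, the behaviour on that copy has a description of logarithmic length, too short to determine the set of numbers listed in $y$.

Section~\ref{sec:def} contains the definitions and Section~\ref{sec:mc} the perturbation bounds.
Section~\ref{sec:main} proves the main results and ends with two examples on their sharpness.
The proofs of two auxiliary facts of a standard kind are in the appendix.

\section{Definitions}\label{sec:def}

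This section introduces verifiers and MDPs, and describes a verifier on a fixed input as an MDP.

\smallskip\noindent{\bf Verifiers.}
A \emph{verifier} $M$ is a Turing machine with a read-only input tape, a work tape, and two halting states, accept and reject.
The input tape holds ${\vdash}w{\dashv}$.
Its head starts on $\vdash$, moves in both directions and never passes an end marker.
In each step the prover, who knows the entire history, picks a move from a finite set.
The move, the control state and the scanned symbols determine a distribution over Turing machine transitions, with probabilities in $\{0,\frac12,1\}$.
We write $\Val(w)$ for the supremum, over all provers, of the probability that $M$ accepts $w$.
For $\sigma\geq1$, we write $\Val_\sigma(w)$ for the supremum of the probability that $M$ accepts having used at most $\sigma$ work cells.

\smallskip\noindent{\bf Language classes.}
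The verifier \emph{verifies} $L$ if $\Val(w)\geq2/3$ for $w\in L$ and $\Val(w)\leq1/3$ for $w\notin L$.
It has \emph{space bound} $f$ if no computation on an input of length $n$ uses more than $f(n)$ work cells.
The resulting class is $\AM(f)$, and for constant $f$ it is $\AM(\mathrm{2pfa})$.
A verifier of $L$ works in \emph{weak space} $f$ if $\Val_{f(|w|)}(w)\geq2/3$ for all $w\in L$.

One may require, more strictly, that non-members be \emph{rejected} with probability at least $2/3$.
Our lower bounds do not use this, and our finite-state verifier satisfies it.
So the non-closure theorem holds under both conventions.
We recall two known results for comparison.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item $\AM(\log n)=\mathrm{P}$~\cite{Con89}.
\item The language $\mathrm{CENTER}=\{u1u'\mid u,u'\in\{0,1\}^*,\ |u|=|u'|\}$ belongs to $\AM(\mathrm{2pfa})$~\cite{DS92}.
\end{enumerate}
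\end{theorem}

\noindent{\bf Chains.}
Let $S$ be a finite set of states with initial state $s_0$, and let $\top,\bot\notin S$ be two terminals.
A \emph{chain} $\pi$ assigns to each $s\in S$ a distribution $\pi(s)$ on $S\cup\{\top,\bot\}$.
Given a \emph{discount factor} $\lambda\in(0,1)$, the process starts in $s_0$.
In a state $s$ it stops with probability $1-\lambda$, and otherwise moves according to $\pi(s)$.
It also ends on reaching a terminal.
We denote by $h_\pi$ the probability of reaching $\top$, and by $\nu_\pi(s)$ the expected number of visits to $s$.
As $\lambda\to1$, the number $h_\pi$ increases to the \emph{undiscounted} probability of reaching $\top$.

For $K\geq1$, two distributions $p,q$ are \emph{$K$-close} if $p(t)\leq Kq(t)$ and $q(t)\leq Kp(t)$ for all $t$.
In particular they have the same support, which is the structural equivalence of~\cite{Cha12}.

\smallskip\noindent{\bf MDPs.}
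An MDP assigns to each $s\in S$ a finite nonempty set $\Gamma(s)$ of distributions, its \emph{actions}.
A \emph{strategy} is a chain $\pi$ with $\pi(s)\in\Gamma(s)$ for all $s$.
The \emph{value function} is the unique solution of
\[
v(\top)=1,\qquad v(\bot)=0,\qquad v(s)=\lambda\max_{p\in\Gamma(s)}\sum_t p(t)v(t)\quad(s\in S),
\]
and it takes values in $[0,1]$; see~\cite{Put94}.

\smallskip\noindent{\bf Ports and segments.}
Fix $M$ and $\sigma$.
A \emph{storage configuration} consists of a non-halting control state and a work tape, with its head, on which at most $\sigma$ cells are used.
A \emph{port} is a storage configuration together with a side, left or right.
Let $E$ be the set of ports and $k=|E|$, so that $2\leq k\leq2^{O(\sigma)}$.

A \emph{segment} $z$ is a nonempty factor of an input tape.
To enter $z$ through a port is to start in that storage configuration on the outermost cell of $z$ on that side.
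The \emph{outcome} of such a visit lies in $E\cup\{\top,\bot\}$.
It is $\bot$ if $M$ exceeds $\sigma$ cells, rejects, or stays in $z$ forever.
Otherwise it is $\top$ if $M$ accepts, and else it is the port through which $M$ enters the neighbouring segment.
A prover is \emph{positional} if its move is a function of the current configuration.
Let $\mathcal{P}_z(e)$ be the finite set of outcome distributions that positional provers produce when $z$ is entered through $e$.

A factorization ${\vdash}w{\dashv}=z_0z_1\cdots z_{N+1}$ defines the \emph{segment MDP}.
Its states are the pairs $(i,e)$ with $0\leq i\leq N+1$ and $e\in E$, and $s_0$ is the pair describing the initial configuration.
The actions at $(i,e)$ are the elements of $\mathcal{P}_{z_i}(e)$.
Here an outcome $e'\in E$ stands for the state $(i+1,e')$ if $e'$ is a left port, and for $(i-1,e')$ if it is a right port.

\begin{proposition}\label{prop:seg}
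\begin{enumerate}
\item Every positive entry of a distribution in $\mathcal{P}_z(e)$ is at least $2^{-k|z|}$.
\item $\Val_\sigma(w)$ is the maximum, over all strategies of the segment MDP, of the undiscounted probability of reaching $\top$.
\end{enumerate}
\end{proposition}

\section{Markov Chains with Few Perturbed States}\label{sec:mc}

We now bound the effect of changing a chain at $k$ states.
The bounds depend neither on the discount factor nor on the total number of states.

\smallskip\noindent{\bf The formula of Freidlin and Wentzell.}
Let $q$ be a stochastic matrix on a finite set $V$, and let $C\subset V$.
A \emph{forest} is a map $g:C\to V$ such that iterating $g$ from any $s\in C$ eventually leads out of $C$.
We call the first element reached outside $C$ the \emph{root} of $s$.
The \emph{weight} of $g$ is $\prod_{s\in C}q(s,g(s))$.

\begin{theorem}[\cite{FW84}; see also \cite{Sol03,Cha12}]\label{thm:fw}
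Suppose that $V\setminus C$ is reachable from every state of $C$.
Then the total weight $W$ of all forests is positive.
For $s\in C$ and $t\notin C$, the Markov chain started in $s$ first leaves $C$ at $t$ with probability $W_{s,t}/W$, where $W_{s,t}$ is the total weight of the forests in which $t$ is the root of $s$.
\end{theorem}

The next lemma is the argument of~\cite{Sol03,Cha12}, with the exponent counting only the states that are changed.

\begin{lemma}\label{lem:robust}
Let $\pi,\pi'$ be chains that agree except at $k$ or fewer states, where they are $K$-close.
Then $h_{\pi'}\leq K^{2k}h_\pi$, and $\nu_{\pi'}(s)\leq K^{2k}\nu_\pi(s)$ for all $s\in S$.
\end{lemma}
\begin{proof}
Add an absorbing copy $\bar s$ of each state $s$, and model stopping at $s$ as a transition to $\bar s$ of probability $1-\lambda$.
The resulting Markov chain leaves $S$ at $\top$ with probability $h_\pi$, and at $\bar s$ with probability $(1-\lambda)\nu_\pi(s)$.
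Apply Theorem~\ref{thm:fw} with $C=S$.
The weight of a forest has exactly one factor for each state of $S$.
Passing from $\pi$ to $\pi'$ therefore changes every weight, and hence both numerator and denominator, by a factor between $K^{-k}$ and $K^k$.
\qed
\end{proof}

\noindent{\bf Regret and swing.}
Consider an MDP with value function $v$.
For a state $s$ and any distribution $p$, not necessarily an action, define the \emph{regret} and the \emph{swing}
\[
\Reg(s,p)=v(s)-\lambda\sum_tp(t)v(t),\qquad
\Sw(s,p)=\lambda\sum_tp(t)\,|v(t)-v(s)|.
\]
Actions have non-negative regret, and every state has an action of regret $0$.
The \emph{loss} of a chain $\pi$ is $v(s_0)-h_\pi$, which is at most $1$.
Part~1 below is the standard performance difference identity, and part~2 is a form of the upcrossing inequality.

\begin{lemma}\label{lem:loss}
\begin{enumerate}
\item The loss of every chain $\pi$ equals $\sum_{s\in S}\nu_\pi(s)\,\Reg(s,\pi(s))$.
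\item For every strategy $\pi$ and every state $s$ we have $\nu_\pi(s)\,\Sw(s,\pi(s))\leq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t\in S$ we have $\nu_\pi(t)=\mathbf 1_{t=s_0}+\lambda\sum_s\nu_\pi(s)\pi(s)(t)$, and also $h_\pi=\lambda\sum_s\nu_\pi(s)\pi(s)(\top)$.
So every function $u$ with $u(\bot)=0$ satisfies
\begin{equation}\label{eq:tele}
\sum_{s\in S}\nu_\pi(s)\Big(u(s)-\lambda\sum_t\pi(s)(t)u(t)\Big)=u(s_0)-u(\top)h_\pi .
\end{equation}
Taking $u=v$ gives part~1.

For part~2, fix $s$, write $p=\pi(s)$, and take $u(t)=\min\{v(t),v(s)\}$.
At any state $s'$, the quantity $\lambda\sum_t\pi(s')(t)u(t)$ is at most $v(s')$ and at most $v(s)$.
Hence all terms on the left of (\ref{eq:tele}) are non-negative, while the right side is at most~$1$.
Keeping only the term of $s$ gives $\nu_\pi(s)\,d\leq1$, where
\[
d=(1-\lambda)v(s)+\lambda\sum_tp(t)\,(v(s)-v(t))^+ .
\]
Moreover $\lambda\sum_tp(t)\,(v(t)-v(s))^+=d-\Reg(s,p)\leq d$.
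Thus $\Sw(s,p)\leq2d$.
\qed
\end{proof}

A state $s$ is \emph{$\varepsilon$-sensitive} for a strategy $\pi$ if $\nu_\pi(s)\,\Sw(s,\pi(s))>\varepsilon$.
The other states tolerate even large relative changes.

\begin{lemma}\label{lem:insens}
Let $\pi$ be a strategy with loss at most $\varepsilon$.
Let $U$ be a set of at most $k$ states, none of them $\varepsilon$-sensitive for $\pi$.
If a chain $\pi'$ agrees with $\pi$ outside $U$ and is $K$-close to it on $U$, then the loss of $\pi'$ is at most $K^{2k}(1+kK)\varepsilon$.
\end{lemma}
\begin{proof}
Let $s\in U$, $p=\pi(s)$ and $p'=\pi'(s)$.
Both distributions have total mass $1$, and $|p(t)-p'(t)|\leq Kp(t)$ for all $t$.
Therefore
\[
\Reg(s,p')-\Reg(s,p)=\lambda\sum_t(p(t)-p'(t))(v(t)-v(s))\leq K\,\Sw(s,p).
\]
By Lemma~\ref{lem:loss}(1), the loss of $\pi'$ is at most
\[
\sum_{s\in S}\nu_{\pi'}(s)\,\Reg(s,\pi(s))+K\sum_{s\in U}\nu_{\pi'}(s)\,\Sw(s,\pi(s)).
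\]
All terms are non-negative, and $\nu_{\pi'}\leq K^{2k}\nu_\pi$ by Lemma~\ref{lem:robust}.
So this is at most $K^{2k}(\varepsilon+kK\varepsilon)$.
\qed
\end{proof}

\section{Non-closure under Complement}\label{sec:main}

We first prove a statement about families of MDPs, then translate it to verifiers, and then apply it to $\Rep$.

\subsection{Common actions for structurally equivalent MDPs}

Let $G_1,\dots,G_J$ be MDPs with the same states, initial state and discount factor.
They form a \emph{$K$-family} over $S_0\subseteq S$ if (i)~they have the same actions at every state outside $S_0$, and (ii)~at every state of $S_0$ each of them has a single action, and these $J$ actions are pairwise $K$-close.
A choice of actions outside $S_0$ is then a strategy in each of the MDPs.
We write $\nu_{j,\pi}$, $\Reg_j$ and $\Sw_j$ for the quantities in $G_j$.

\begin{theorem}\label{thm:common}
Let $S_0,S_1,\dots,S_N$ be disjoint sets of $k$ states each, and let $G_1,\dots,G_J$ be a $K$-family over $S_0$.
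Let $\varepsilon>0$, and suppose that
\[
N\geq R^k,\qquad\text{where } R=\lceil1+2J^2K^{4k}/\varepsilon^2\rceil .
\]
Then there are an index $i\geq1$, a set $D\subseteq S_i$, actions $(p_s)_{s\in D}$ and strategies $\tau_1,\dots,\tau_J$ such that for every $j$:
\begin{enumerate}
\item $\tau_j(s)=p_s$ for all $s\in D$;
\item the loss of $\tau_j$ in $G_j$ is at most $\varepsilon$; and
\item no state of $S_i\setminus D$ is $\varepsilon$-sensitive for $\tau_j$ in $G_j$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\Lambda=K^{2k}$.
By Lemma~\ref{lem:robust},
\begin{equation}\label{eq:transfer}
\nu_{j,\pi}(s)\leq\Lambda\,\nu_{j',\pi}(s)\qquad\text{for all } j,j',\pi,s .
\end{equation}
For $s\notin S_0$ and $p\in\Gamma(s)$, let $\bar\nu(s,p)$ be the maximum of $\nu_{j,\pi}(s)$ over all $j$ and all strategies $\pi$ with $\pi(s)=p$.
Define
\[
\cost(s,p)=\bar\nu(s,p)\sum_{j=1}^J\Reg_j(s,p).
\]
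This number bounds what the use of $p$ at $s$ contributes to the loss, in any of the MDPs and whatever is played elsewhere.

\smallskip\noindent\emph{Actions at sensitive states have bounded total cost.}
By (\ref{eq:transfer}) and Lemma~\ref{lem:loss}(2), applied in $G_j$ to a strategy that attains $\bar\nu(s,p)$, we have $\bar\nu(s,p)\,\Sw_j(s,p)\leq2\Lambda$ for every $j$.
Fix $j$ and a strategy $\pi$.
Let $Z$ be the set of states outside $S_0$ that are $\varepsilon$-sensitive for $\pi$ in $G_j$.
For $s\in Z$, the last inequality gives $\bar\nu(s,\pi(s))\leq(2\Lambda/\varepsilon)\,\nu_{j,\pi}(s)$.
Using (\ref{eq:transfer}) again,
\begin{equation}\label{eq:cost}
\sum_{s\in Z}\cost(s,\pi(s))
\leq\frac{2\Lambda^2}{\varepsilon}\sum_{j'=1}^J\sum_{s\in Z}\nu_{j',\pi}(s)\,\Reg_{j'}(s,\pi(s))
\leq\frac{2J\Lambda^2}{\varepsilon},
\end{equation}
because each inner sum is at most the loss of $\pi$ in $G_{j'}$.

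\smallskip\noindent\emph{Fixing actions in rounds.}
We proceed in rounds $r=0,1,\dots,k$.
At the start of round $r$ we have:
\begin{itemize}
\item a set $I_r\subseteq\{1,\dots,N\}$ of size $R^{k-r}$;
\item for each $i\in I_r$, a set $D_i\subseteq S_i$ of size $r$ and actions $(p_s)_{s\in D_i}$;
\item the bound $\sum_{i\in I_r}\sum_{s\in D_i}\cost(s,p_s)\leq\varepsilon$.
\end{itemize}
For $r=0$ take $I_0=\{1,\dots,R^k\}$ and all $D_i$ empty.

In round $r$, let $\tau_j$ play $p_s$ at each $s\in\bigcup_{i\in I_r}D_i$, and an action of regret $0$ in $G_j$ at every other state.
By Lemma~\ref{lem:loss}(1) and the bound on the cost, its loss in $G_j$ is at most $\varepsilon$.
If condition~3 holds for all $j$ for some $i\in I_r$ and $D=D_i$, we are done.
This is always so for $r=k$, since then $D_i=S_i$.

Otherwise, for each $i\in I_r$ choose an index $j$ and a state $s\in S_i\setminus D_i$ that is $\varepsilon$-sensitive for $\tau_j$ in $G_j$.
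Add $s$ to $D_i$ and put $p_s=\tau_j(s)$.
Summing (\ref{eq:cost}) over the $J$ pairs $(j,\tau_j)$ shows that the new actions cost at most $2J^2\Lambda^2/\varepsilon$ in total.
The total cost over $I_r$ is now at most $\varepsilon+2J^2\Lambda^2/\varepsilon\leq R\varepsilon$.
Let $I_{r+1}$ consist of the $|I_r|/R$ indices $i$ for which $\sum_{s\in D_i}\cost(s,p_s)$ is smallest.
Their total cost is at most $\varepsilon$, as round $r+1$ requires.
\qed
\end{proof}

\noindent{\bf Remark on the rounds.}
Fixing an action may send the play to states that were irrelevant before, and the strategies may disagree there.
Each round repairs one such state in every remaining region.

\subsection{A substitution theorem for verifiers}

\begin{theorem}\label{thm:subst}
For every verifier $M$ and every $\gamma\in(0,1)$ there is an integer $c$ with the following property.
Let $\sigma\geq1$, let $k$ be the number of ports, let $\ell\geq2$ and let $N\geq2^{ck^3\ell}$.
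Then the nonempty words of length at most $\ell$ can be coloured with at most $\ell^{\,2^{ck^2}}$ colours so that, whenever $y,y'$ have the same colour and $|x|<\ell$, there is $i\in\{1,\dots,N\}$ with
\[
\Val_\sigma(x\,y^{i-1}\,y'\,y^{N-i})\ \geq\ \Val_\sigma(x\,y^N)-\gamma .
\]
\end{theorem}
\begin{proof}
The constants in the $O$-notation depend only on $M$ and $\gamma$.
Put
\[
K=2^{k\ell},\qquad\varepsilon=\frac{\gamma}{3K^{2k}(1+kK)},\qquad\eta=\frac{\gamma}{6k}.
\]
By Proposition~\ref{prop:seg}(1), two outcome distributions of segments of length at most $\ell$ are $K$-close as soon as they have the same support.

\smallskip\noindent\emph{The families.}
For $|x|<\ell$ and $1\leq|y|\leq\ell$, consider the segment MDP with $z_0={\vdash}x$, $z_1=\dots=z_N=y$ and $z_{N+1}={\dashv}$.
Let $S_i=\{i\}\times E$.
Choose a strategy $\pi_{x,y}$ that attains the maximum in Proposition~\ref{prop:seg}(2).
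There are finitely many pairs $(x,y)$, so we can fix $\lambda<1$ such that
\[
h_{\pi_{x,y}}\geq\Val_\sigma(xy^N)-\gamma/3
\]
for all of them.
This $\lambda$ depends on $N$, which is harmless because Theorem~\ref{thm:common} holds for every discount factor.
Obtain $G_{x,y}$ from the segment MDP by keeping at each state of $S_0$ only the action of $\pi_{x,y}$.
The value of $G_{x,y}$ at $s_0$ is at least $\Val_\sigma(xy^N)-\gamma/3$.

The \emph{pattern} of $(x,y)$ is the list of the supports of the $k$ actions kept on $S_0$.
There are at most $2^{k(k+2)}$ patterns.
Fix $y$ and a pattern $\varphi$ that occurs with $y$.
The MDPs $G_{x,y}$ for which $(x,y)$ has pattern $\varphi$ form a $K$-family over $S_0$, of size $J\leq2^{O(\ell)}$.
Thus $R\leq2^{O(k^2\ell)}$ in Theorem~\ref{thm:common}, and $N\geq R^k$ if $c$ is large enough.
For each such pair $(y,\varphi)$, fix the index $i$, the set $D$, the actions $p_s$ and the strategies provided by that theorem.

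\smallskip\noindent\emph{The colouring.}
The \emph{rounding} of an outcome distribution $p$ is the vector with entries $\lfloor\log_{1+\eta}(1/p(t))\rfloor$, read as $\infty$ if $p(t)=0$.
Its finite entries lie in $\{0,\dots,Q\}$, where $Q=\lfloor\log_{1+\eta}K\rfloor=O(k^2\ell)$.
Distributions with the same rounding are $(1+\eta)$-close.
The colour of $y$ consists of the following data.
\begin{itemize}
\item[(a)] For each port $e$, the set of supports of the elements of $\mathcal{P}_y(e)$.
\item[(b)] For each pattern $\varphi$ and port $e$, the rounding of the action $p_{(i,e)}\in\mathcal{P}_y(e)$ fixed for $(y,\varphi)$.
This entry is blank if $\varphi$ does not occur with $y$, or if $(i,e)\notin D$.
\end{itemize}
The index $i$ is not recorded.
For $c$ large enough, the number of colours is at most
\[
2^{k2^{k+2}}\cdot(Q+3)^{k(k+2)2^{k(k+2)}}\ \leq\ \ell^{\,2^{ck^2}} .
\]

\noindent\emph{The substitution.}
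Let $y,y'$ have the same colour, let $|x|<\ell$, and let $\varphi$ be the pattern of $(x,y)$.
Take the index $i$ and the set $D$ fixed for $(y,\varphi)$, and the strategy $\tau$ fixed for $G_{x,y}$.
We change $\tau$ on $S_i$ in two steps.

First, at each $(i,e)\in S_i\setminus D$ replace the action by an element of $\mathcal{P}_{y'}(e)$ with the same support, which exists by~(a).
By Lemma~\ref{lem:insens}, the resulting chain $\tau'$ has loss at most $\gamma/3$ in $G_{x,y}$.
Hence $h_{\tau'}\geq\Val_\sigma(xy^N)-2\gamma/3$.

Second, at each $(i,e)\in D$ replace $p_{(i,e)}$ by an element of $\mathcal{P}_{y'}(e)$ with the same rounding, which exists by~(b).
By Lemma~\ref{lem:robust}, the resulting chain $\tau''$ satisfies
\[
h_{\tau''}\geq(1+\eta)^{-2k}h_{\tau'}\geq h_{\tau'}-2k\eta\geq\Val_\sigma(xy^N)-\gamma .
\]
Now $\tau''$ is a strategy of the segment MDP in which $z_i$ is $y'$ instead of $y$.
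Its undiscounted probability of reaching $\top$ is at least $h_{\tau''}$, so Proposition~\ref{prop:seg}(2) completes the proof.
\qed
\end{proof}

\subsection{The separation}

We write $\coRep=\{a,b\}^*\setminus\Rep$.
The factors $a^{n_i}b$ of a word $a^{n_0}b\cdots a^{n_r}b$ are its \emph{items}.
For $m,P\geq1$, such a word is an \emph{$(m,P)$-word} if all exponents $n_i$ and the number $r+1$ of items lie in $\{m+Pt\mid t\in\Nats\}$.

The upper bound combines Freivalds' equality test~\cite{Fre81} with a choice made by the prover, as in the verifier for $\mathrm{CENTER}$ of~\cite{DS92}.

\begin{lemma}\label{lem:upper}
$\Rep$ has a finite-state verifier that halts with probability $1$ on every input and with every prover.
\end{lemma}
\begin{proof}
The verifier rejects unless the input is a sequence of at least two items.
It then repeats the following round.
The head walks to the right and the prover selects an item $i\geq1$; the last item is taken if no earlier one is selected.
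Next the verifier draws a pair $(\alpha,\beta)$, equal to $(1,1)$ with probability $3/4$ and to each of $(2,0)$ and $(0,2)$ with probability $1/8$.
It tosses $5\alpha$ coins for each $a$ of item $i$, and then $5\beta$ coins for each $a$ of item $0$.
If any coin shows tails, a new round begins.
Otherwise the verifier accepts if $(\alpha,\beta)=(1,1)$, and rejects if not.

Given $i$, the round accepts with probability $\frac34\,32^{-n_i-n_0}$, so the verifier halts with probability~$1$.
The round's rejection probability divided by its acceptance probability is
\[
\big(32^{\,n_i-n_0}+32^{\,n_0-n_i}\big)/6 .
\]
This equals $1/3$ if $n_i=n_0$, and exceeds $3$ otherwise.
So a member is accepted with probability $3/4$ when the prover always selects a matching item.
A non-member is accepted with probability at most $1/4$, whatever the prover does.
\qed
\end{proof}

\begin{lemma}\label{lem:hard}
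Let $M$ be a verifier with $\Val(w)\leq1/3$ for all $w\in\Rep$.
For all $\sigma,m,P\geq1$ there is an $(m,P)$-word $w\in\coRep$ with $\Val_\sigma(w)<2/3$.
For $m=P=1$ it can be chosen with $|w|\leq2^{2^{2^{O(\sigma)}}}$.
\end{lemma}
\begin{proof}
Let $u_t=a^{m+Pt}b$ for $t\geq0$, and let $H$ be a positive integer.
For $j\in\{1,\dots,H\}$ and nonempty $T\subseteq\{1,\dots,H\}$, put
\[
x_j=u_j\,u_0^{m-1},\qquad y_T=\prod_{t\in T}u_t^{P},
\]
where the product is taken in increasing order.
All these words are shorter than $\ell=4m^2P^2H^2$.
Apply Theorem~\ref{thm:subst} with $\gamma=1/4$ and $N=2^{ck^3\ell}$.
The number of colours is polynomial in $H$, so we can choose $H$ with $\ell^{\,2^{ck^2}}<2^H-1$.
Then there are sets $T\neq T'$ such that $y_T$ and $y_{T'}$ have the same colour.
Exchanging them if necessary, we find $j\in T'\setminus T$.

The word $w=x_jy_T^N$ has $m+P|T|N$ items, so it is an $(m,P)$-word.
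It lies in $\coRep$ because $j\notin T$ and $j\neq0$.
Replacing any one copy of $y_T$ by $y_{T'}$ gives a word of $\Rep$, because $j\in T'$.
Theorem~\ref{thm:subst} therefore gives $\Val_\sigma(w)\leq1/3+1/4<2/3$.

For $m=P=1$ we can take $H=2^{O(k^2)}$.
Then $|w|\leq(N+1)\ell\leq2^{2^{O(k^2)}}$, and $k\leq2^{O(\sigma)}$.
\qed
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:hard} already show that $\AM(\mathrm{2pfa})$ is not closed under complement.
To reach every sublogarithmic bound we use the $n\to n+n!$ method, which Geffert~\cite{Gef91} developed for nondeterministic machines.
The appendix proves the form that we need.

\begin{lemma}\label{lem:pump}
Let $M$ be a verifier, let $\sigma\geq1$, let $k$ be the number of ports, and let $m\geq2k^2$.
If no computation on $(a^mb)^m$ uses more than $\sigma$ work cells, then the same holds on every $(m,k!)$-word.
\end{lemma}

\begin{theorem}\label{thm:main}
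$\Rep\in\AM(\mathrm{2pfa})$, and $\coRep\notin\AM(f)$ for every $f(n)=o(\log n)$.
Consequently neither $\AM(\mathrm{2pfa})$ nor any class $\AM(f)$ with $f(n)=o(\log n)$ is closed under complement.
\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{lem:upper}.
Suppose that $M$ verifies $\coRep$ with space bound $f(n)=o(\log n)$.
For $\sigma=\max\{1,f(m^2+m)\}$, the number of ports is $k\leq2^{O(\sigma)}=m^{o(1)}$.
So we can fix $m$ with $m\geq2k^2$.
The word $(a^mb)^m$ has length $m^2+m$, and hence no computation on it uses more than $\sigma$ cells.
By Lemma~\ref{lem:pump}, $\Val(w)=\Val_\sigma(w)$ for every $(m,k!)$-word $w$.
Lemma~\ref{lem:hard} now gives $w\in\coRep$ with $\Val(w)<2/3$, a contradiction.
\qed
\end{proof}

An automaton may also have \emph{universal} states, in which the move is chosen so as to minimize the acceptance probability.

\begin{corollary}
Bounded-error two-way finite automata with nondeterministic, universal and probabilistic states recognize a class strictly larger than $\AM(\mathrm{2pfa})$.
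\end{corollary}
\begin{proof}
In the verifier of Lemma~\ref{lem:upper}, make the choices universal and exchange accept with reject.
The resulting automaton recognizes $\coRep$.
\qed
\end{proof}

Lemma~\ref{lem:pump} needs the space bound on all computations.
Without that assumption a smaller lower bound remains.

\begin{theorem}\label{thm:weak}
If $\coRep$ is verified in weak space $f$, with $f$ non-decreasing, then $f(n)=\Omega(\log\log\log n)$.
\end{theorem}
\begin{proof}
For every $\sigma$, the word $w$ that Lemma~\ref{lem:hard} gives for $m=P=1$ must satisfy $f(|w|)>\sigma$.
Hence there is a constant $c'$ such that $f(n)>\sigma$ whenever $n\geq2^{2^{2^{c'\sigma}}}$.
\qed
\end{proof}

\noindent{\bf Remark on the model.}
Both lower bounds hold for arbitrary real transition probabilities.
If $\mu$ is the least positive one, then $K=\mu^{-k\ell}$ serves in the proof of Theorem~\ref{thm:subst}.
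Since $\gamma$ is arbitrary, they also hold for any constant gap in place of the gap between $1/3$ and $2/3$.

\begin{example}[Repetition is necessary]
The conclusion of Theorem~\ref{thm:subst} fails for $N=1$.
Take a finite-state verifier for $\mathrm{CENTER}$ (Theorem~\ref{thm:known}), $\gamma=1/4$ and $\ell=2n$.
For $z\in\{0,1\}^n$ and $1\leq i\leq n$, the middle letter of $0^{2n+1-2i}z0^n$ is the $i$-th letter of $z$.
So any two of the $2^n$ words $z0^n$ are distinguished by a prefix shorter than $\ell$, and they would all need different colours.
A prover can thus exploit every bit of a single factor by adapting to the prefix, but cannot do so in each of many copies.
\qed
\end{example}

\begin{example}[Theorem~\ref{thm:weak} is asymptotically optimal]\label{ex:weak}
We verify $\coRep$ in weak space $O(\log\log\log n)$.
An input that is not a sequence of at least two items is accepted at once.
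On $a^{n_0}b\cdots a^{n_r}b$, of length $n$, the verifier repeats sweeps from right to left.
By default a sweep survives each letter $a$ with probability $1/2$, and otherwise it is abandoned and a new one begins.
On reaching an item $i\geq1$ the verifier tosses a coin.
The first heads in a sweep selects the item, and a second heads abandons the sweep.
For the selected item $i$, the prover makes one of three claims.
\begin{itemize}
\item $n_i>n_0$. The survival probability per $a$ becomes $1/4$ in item $i$ and $1$ in item $0$.
\item $n_i<n_0$. It becomes $1$ in item $i$ and $1/4$ in item $0$.
\item $n_i\not\equiv n_0\pmod q$, where the prover dictates $q$ in binary. The probabilities are unchanged, and the verifier checks the claim by counting modulo $q$.
\end{itemize}
Suppose that the sweep reaches $\vdash$.
If no item was selected, the verifier accepts with probability $1/4$.
If an inequality or a false modular claim was made, it rejects.
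In all remaining cases it starts a new sweep.

Let $\omega=2^{-r-n_0-\dots-n_r}$.
A sweep accepts with probability $\omega/4$.
It rejects through item $i$ with probability $\omega2^{n_0-n_i}$ under the first claim and $\omega2^{n_i-n_0}$ under the second.
Under the third claim this probability is $0$ if the claim is true, and $\omega$ if it is false.
If $n_i=n_0$ for some $i\geq1$, then every sweep rejects or never ends with probability at least $\omega$.
So the input is accepted with probability at most $1/5$.

Now suppose that $d_i=|n_i-n_0|>0$ for all $i\geq1$.
If $d_i\geq\log_2(16n)$, the honest prover states the true inequality.
Otherwise it names the least $q$ that does not divide $d_i$.
Since $\mathrm{lcm}(1,\dots,q-1)=2^{\Omega(q)}$ divides $d_i$, we have $q=O(\log\log n)$.
A sweep then rejects with probability at most $\omega/16$.
So the input is accepted with probability at least $4/5$, using $O(\log\log\log n)$ cells.
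\qed
\end{example}

\section{Conclusion}

Public-coin space classes are not closed under complement for any bound $o(\log n)$, including the finite-state case, whereas closure holds at logarithmic space.
In this respect they differ from both deterministic and alternating space.
The proof uses the robustness of visit counts to find a place where the prover gains nothing from knowing a distant part of the input.
For weak space we determined the complexity of our witness, but we do not know whether closure under complement holds for weak bounds between $\log\log\log n$ and $\log n$.
Our argument also does not apply to private coins, because there the prover cannot choose an action separately for each port.

\clearpage
\section*{Appendix}

\section{Deferred proof of Section~\ref{sec:def}}

\begin{proof}[of Proposition~\ref{prop:seg}]
1. A positional prover turns the at most $k|z|$ configurations inside $z$ into a Markov chain whose positive transition probabilities are at least $1/2$.
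Suppose that an outcome has positive probability.
Then some path without repeated configurations either produces this outcome or, in the case of $\bot$, reaches a configuration from which the visit cannot end.
Such a path has at most $k|z|$ steps, so its probability is at least $2^{-k|z|}$.

2. The configurations of $M$ on $w$ that use at most $\sigma$ cells form a finite MDP with a reachability objective.
Hence a positional prover attains $\Val_\sigma(w)$~\cite{Put94}.
Its restriction to $z_i$ determines an element of $\mathcal{P}_{z_i}(e)$ for every $e$.
By the Markov property, the successive entries into segments follow the resulting strategy, which therefore reaches $\top$ with undiscounted probability $\Val_\sigma(w)$.

Conversely, let $\pi$ be a strategy of the segment MDP.
Whenever $M$ enters $z_i$ through $e$, let the prover follow, for the duration of that visit, a positional prover that produces $\pi(i,e)$.
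Then $M$ accepts within $\sigma$ cells with exactly the undiscounted probability that $\pi$ reaches $\top$.
\qed
\end{proof}

\section{Deferred proof of Section~\ref{sec:main}}

We use the following fact about Boolean matrices~\cite{Sch70}.
If $A$ is a $k\times k$ Boolean matrix, then $A^{n+k!}=A^n$ for all $n\geq(k-1)^2+1$.

\begin{proof}[of Lemma~\ref{lem:pump}]
Regard both moves and coins as nondeterministic choices.
Say that a computation \emph{overflows} when it first uses more than $\sigma$ cells.
For a segment $z$, let $\Rel(z)$ be the set of pairs $(e,t)$ such that some computation entering $z$ through $e$ has result $t$.
Here a result is either an overflow during the visit, or the port through which the computation leaves without having overflowed.
If $\Rel(z')\subseteq\Rel(z)$, then replacing a factor $z'$ of the input by $z$ preserves the existence of an overflowing computation, since the visits to the factor can be replaced one by one.
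It therefore suffices to prove, for every nonempty word $z$, that
\begin{equation}\label{eq:pump}
\Rel(z^r)\subseteq\Rel(z^m)\qquad\text{whenever } r=m+t\cdot k!,\ t\in\Nats .
\end{equation}
Indeed, we apply (\ref{eq:pump}) first with $z=a$ to each item of an $(m,k!)$-word, and then with $z=a^mb$.

To prove (\ref{eq:pump}), record a computation in $z^r$ as the \emph{walk} $(i_0,e_0),(i_1,e_1),\dots$ of its successive entries into copies of $z$, where $i_\alpha$ is the index of the copy and $e_\alpha$ is the port.
Consecutive indices differ by $1$, and the possible steps do not depend on the index.
By symmetry assume that the computation enters from the left, so that $i_0=1$.
Take a shortest walk with the given first port and the given result.

This walk never retreats by $k^2$: there are no times $\alpha<\beta$ with $i_\beta\leq i_\alpha-k^2$.
Suppose otherwise.
For each of the $k^2+1$ indices $d\in[i_\alpha-k^2,i_\alpha]$, let $\alpha_d$ be the last time up to $\alpha$ at which the walk is in copy $d$, and let $\beta_d$ be the first such time from $\alpha$ on.
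Between $\alpha_d$ and $\beta_d$ all indices are at least $d$.
Two indices $d<d'$ have the same pair of ports $(e_{\alpha_d},e_{\beta_d})$.
Replace the part $[\alpha_d,\beta_d]$ by the part $[\alpha_{d'},\beta_{d'}]$ shifted $d'-d$ copies to the left.
This gives a shorter walk, a contradiction.

There are three cases.
\begin{enumerate}
\item \emph{The computation leaves on the left.}
Then the walk stays in the first $k^2$ copies, so it is also a walk in $z^m$.

\item \emph{The computation overflows.}
Suppose that the walk reaches copy $k^2+k+1$.
Then two of its first entries into the copies $k^2+1,\dots,k^2+k+1$ use the same port.
Delete the part between them and shift the rest to the left.
As the walk never retreats by $k^2$, the shifted part stays inside $z^r$, which contradicts minimality.
So the walk stays in the first $k^2+k\leq m$ copies, and it is also a walk in $z^m$.

\item \emph{The computation leaves on the right, through a port $e$.}
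Append $(r+1,e)$ to the walk.
Let $B$ be the Boolean $E\times E$ matrix of left-to-right traversals of $z^{k^2}$.
Let $A(e',e'')=1$ if, on a two-sided infinite row of copies of $z$, there is a walk from $(0,e')$ to $(1,e'')$ whose indices before the last lie in $(-k^2,0]$.
Cutting our walk at its first entries into the copies $k^2+1,\dots,r+1$ shows that $(BA^{r-k^2})(e_0,e)=1$.
Since $m-k^2\geq k^2$, we have $A^{r-k^2}=A^{m-k^2}$, and so $(BA^{m-k^2})(e_0,e)=1$.
Concatenating the corresponding walks gives a traversal of $z^m$ from $e_0$ to $e$.
\end{enumerate}
This proves (\ref{eq:pump}).
\qed
\end{proof}

\end{document}
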